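\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Componentwise coercive elliptic systems]{The sharp range for local boundedness\\ in componentwise coercive elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $W^{1,q}$ solutions of elliptic systems in divergence form with $p,q$-growth, in which each equation is coercive in the gradient of its own component. Cupini, Leonetti and Mascolo proved that they are locally bounded if $q<p^*\frac{n}{p(n+1)}$. We show that, under the same assumptions on the data, the necessary and sufficient condition is $\max\{q,\frac{pq}{q-1}\}>n-1$. For more integrable data we find a further, explicit range of exponents, which is optimal except possibly for one equality case. In particular, when $p=q$ and the data are bounded, solutions are locally bounded for every $1<p<n$; this settles the case left open by those authors. The last section contains the unbounded solutions that prove optimality.
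\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and bounded. We consider solutions $u=(u^1,\dots,u^m):\Omega\to\mathbb R^m$ of the system
\begin{equation}\label{system}
\operatorname{div}A^\alpha(x,Du(x))=0,\qquad 1\le\alpha\le m.
\end{equation}
The Carath\'eodory maps $A^\alpha=(A^\alpha_1,\dots,A^\alpha_n):\Omega\times\mathbb R^{m\times n}\to\mathbb R^n$ are subject to componentwise coercivity and $q$-growth: for every $\alpha$, every $x$ and every matrix $z$ with rows $z^1,\dots,z^m$,
\begin{gather}
\nu|z^\alpha|^p-a(x)\le A^\alpha(x,z)\cdot z^\alpha,\label{H1}\\
\sum_{i=1}^n|A_i^\alpha(x,z)|\le M\big(|z|^{q-1}+b(x)\big).\label{H2}
\end{gather}
Here $\nu,M>0$, the functions $a\in L^{\tau_1}_{\rm loc}(\Omega)$ and $b\in L^{\tau_2}_{\rm loc}(\Omega)$ are non-negative, and throughout the paper
\begin{equation}\label{standing}
1<p<n,\qquad p\le q<\infty,\qquad \frac np<\tau_1\le\infty,\qquad q'\le\tau_2\le\infty,
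\end{equation}
where $q'=\frac q{q-1}$. A weak solution is a map $u\in W^{1,q}_{\rm loc}(\Omega;\mathbb R^m)$ such that
\begin{equation}\label{weak}
\int_B A^\alpha(x,Du)\cdot D\psi\,dx=0
\end{equation}
for all $\alpha$, all open sets $B\Subset\Omega$ and all $\psi\in W_0^{1,q}(B)$.

We write $p^*=\frac{np}{n-p}$ and
\[N:=n-1.\]
If $\max\{q,pq'\}\le N$, then $p\le N/q'\le N-1$, and in this case we set
\begin{equation}\label{G}
G(\beta):=\frac{p(q-p)}{q-1}\,\frac{\beta(N-\beta)}{N-p},\qquad
G_*:=\max_{p\le\beta\le N/q'}G(\beta).
\end{equation}
Our main result reads as follows.

\begin{theorem}\label{t:main}
Assume \eqref{H1}, \eqref{H2}, \eqref{standing} and one of the following conditions:
\begin{itemize}
\item[(i)] $\max\{q,pq'\}>n-1$;
\item[(ii)] $\max\{q,pq'\}\le n-1$, \ $p\tau_2>n-1$ \ and \ $G_*<1$.
\end{itemize}
Then every weak solution of \eqref{system} is locally bounded.
\end{theorem}

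Each of these thresholds is optimal.

\begin{theorem}\label{t:sharp}
Let $1<p\le q$ and $\max\{q,pq'\}\le n-1$. There is a system \eqref{system} satisfying \eqref{H1} and \eqref{H2}, with a weak solution that is not locally bounded, in each of the following situations:
\begin{itemize}
\item[(a)] for any $m\ge1$, with $a$ constant and $b\in L^{(n-1)/p}(\Omega)$;
\item[(b)] for any $m\ge2$, with $a$ and $b$ constant, provided $G_*>1$.
\end{itemize}
\end{theorem}

For $m\ge2$ the two theorems decide all exponents in \eqref{standing}, except when $\max\{q,pq'\}\le n-1$, $p\tau_2>n-1$ and $G_*=1$. We leave that case open. It cannot occur if $\tau_2=q'$, nor if $p=q$, since then $G_*=0$. Hence we have two complete characterizations.

\begin{corollary}\label{c:iff}
Fix $m\ge1$ and exponents as in \eqref{standing}, and consider the class of all systems satisfying \eqref{H1} and \eqref{H2}.
\begin{itemize}
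\item[(a)] If $\tau_2=q'$, all weak solutions are locally bounded if and only if $\max\{q,pq'\}>n-1$.
\item[(b)] If $p=q$, all weak solutions are locally bounded if and only if $p\tau_2>n-1$.
\end{itemize}
\end{corollary}

Since De Giorgi's example \cite{DG} it has been known that boundedness for systems requires some structure. One possibility is Meier's condition on the indicator function \cite{Meier}. Componentwise coercivity is another. It yields global bounds for Dirichlet problems, see \cite{PS} and its references, but interior bounds are more delicate. Bj\"orn \cite{Bjorn} obtained them for $p=q\le2$, allowing also weights and lower order terms, which we do not consider.

The work closest to ours is that of Cupini, Leonetti and Mascolo \cite{CLM}; see also \cite{Leonetti}. They assume \eqref{H1}--\eqref{standing} and prove local boundedness when
\begin{equation}\label{old}
q<p^*\frac{n}{p(n+1)}.
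\end{equation}
Inequality \eqref{old} gives $\frac1q>1-\frac pn$, that is $pq'>n$, so their theorem is contained in case (i). They point out that, for $p=q$ and $n\ge4$, the range
\[
2<p\le\frac n2\Big(1+\sqrt{\tfrac{n-3}{n+1}}\Big)
\]
is covered neither by their result nor by Bj\"orn's. Corollary \ref{c:iff}(b) closes this gap, with the optimal assumption on $b$.

For a single equation with $p,q$-growth, Cupini, Marcellini and Mascolo \cite{CMM} proved local boundedness when $\frac qp<\frac n{n-1}$; see \cite{Giannone} for Orlicz growth. Theorem \ref{t:sharp}(b) shows that this does not extend to componentwise coercive systems: take $n=7$, $p=4$, $q=\frac92$, for which $G_*=\frac{16}7$.

Let us describe the proof. As in \cite{CLM}, we test each equation with a truncation of its own component and use De Giorgi's iteration. The difficulty is to estimate the integral of $|Du|^{q-1}$ over a superlevel set of a single component. In \cite{CLM} this is done by H\"older's inequality. We show that such an estimate improves itself. We split $u$ at a level $k$. The part below $k$ satisfies a Morrey-type bound. The part above $k$ has small energy, because of the estimate already available. Optimizing in $k$ gives a better estimate precisely when $G<1$.

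The idea of gaining one dimension through radial cut-off functions adapted to the solution is taken from Bella and Sch\"affner \cite{BS} and Hirsch and Sch\"affner \cite{HS}. In place of their Sobolev inequality on spheres we adapt the classical covering argument that compares capacity with Hausdorff content, see \cite[Chapter 5]{AH}. The case $q>n-1$ rests on an observation familiar for weakly monotone functions \cite{Manfredi}.

Our examples are singular along a line, like those of Giaquinta and Marcellini, see \cite{Marcellini}. The first is close in spirit to known examples for divergence-free drifts and degenerate linear equations \cite{FS,AD,AAKT}. The other two exploit the coupling of two components, and use the pyramid construction from the theory of differential inclusions \cite{DM}. The operators we construct are not claimed to be monotone or variational.

We now make the conditions explicit. If $n\le3$, then (i) always holds, so no restriction on $q$ is needed. If (i) fails, then
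\[
G_*=\begin{cases}
\dfrac{p^2(q-p)}{q-1}&\text{if }p\ge N/2,\\[2.5mm]
\dfrac{p(q-p)N^2}{4(q-1)(N-p)}&\text{if }p\le N/2\text{ and }q\ge2,\\[2.5mm]
\dfrac{p(q-p)N^2}{q^2(N-p)}&\text{if }q\le2.
\end{cases}
\]
Note also that
\begin{equation}\label{Gp}
G(p)-1\quad\text{has the same sign as}\quad q-p-\frac1{p+1}.
\end{equation}
For instance, let $n=10$, $p=3$, $m\ge2$, and let $a,b$ be constant. No $q\ge p$ satisfies \eqref{old}. By our results, solutions are locally bounded for $3\le q<\frac{235}{73}$ and for $q>9$, and may be unbounded for $\frac{235}{73}<q\le9$. Large values of $q$ are favourable because solutions belong to $W^{1,q}_{\rm loc}$ by definition.

Section \ref{s:proof} is devoted to Theorem \ref{t:main}. Section \ref{s:examples} contains three examples, which together prove Theorem \ref{t:sharp}.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Fix a weak solution $u$ and put
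\[g:=|Du|^{q-1}+b\in L^{q'}_{\rm loc}(\Omega).\]
For $k\ge0$ we split $u=w_k+v_k$, where
\[
w_k^\alpha:=\max\{-k,\min\{u^\alpha,k\}\},\qquad v_k^\alpha:=u^\alpha-w_k^\alpha,
\]
and we set $\phi_k:=\max_\alpha|v_k^\alpha|$. Then $\phi_{k+d}=(\phi_k-d)_+$ for $d>0$.

Constants $c$ may depend on the data, on $u$, on the exponents and on a fixed ball $B_R=B_R(x_0)\Subset\Omega$. They never depend on levels, on the other radii, or on the function $\phi$ of Step 2. Balls with no indicated centre are centred at $x_0$. We denote by $\mathcal M$ the uncentred Hardy--Littlewood maximal operator. In Steps 2, 3 and 4 we assume $p<N$.

\subsection*{STEP 1. Caccioppoli inequalities}

We need one inequality above the level $k$ and one below it.

\begin{proposition}
For every $k>0$ and every Lipschitz function $\eta\ge0$ with compact support in $\Omega$,
\begin{align}
\int|Dv_k|^p\eta\,dx&\le c\int\phi_k\,g\,|D\eta|\,dx+c\int_{\{\phi_k>0\}}a\eta\,dx,\label{cacc1}\\
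\int|Dw_k|^p\eta\,dx&\le ck\int g\,|D\eta|\,dx+c\int a\eta\,dx.\label{cacc2}
\end{align}
\end{proposition}

\begin{proof}
Almost everywhere, $Dv_k^\alpha=\chi_{\{|u^\alpha|>k\}}Du^\alpha$ and $Dw_k^\alpha=\chi_{\{|u^\alpha|\le k\}}Du^\alpha$. Taking $\psi=v_k^\alpha\eta$ in \eqref{weak} and using \eqref{H1} and \eqref{H2}, we find
\[
\int_{\{|u^\alpha|>k\}}(\nu|Du^\alpha|^p-a)\eta\,dx\le M\int|v_k^\alpha|\,g\,|D\eta|\,dx.
\]
Summing over $\alpha$ gives \eqref{cacc1}. The choice $\psi=w_k^\alpha\eta$ gives \eqref{cacc2} in the same way, because $|w_k^\alpha|\le k$.
\end{proof}

\subsection*{STEP 2. Covering of superlevel sets}

The next lemma concerns an arbitrary scalar Sobolev function.

\begin{lemma}\label{l:cover}
Let $R/2\le s<t\le R$ and $\phi\in W^{1,p}(B_t)\setminus\{0\}$. There is a measurable set $I\subset(s,t)$ with $|I|\ge(t-s)/2$ and with the following property. Let $0\le\theta<p$ and $\lambda>0$, and put
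\begin{equation}\label{ell}
S:=\{x:|x-x_0|\in I\},\qquad
\ell:=\bigg(\frac{\|\phi\|^p_{W^{1,p}(B_t)}}{(t-s)\lambda^p}\bigg)^{\frac1{N-p}}.
\end{equation}
Then there are at most countably many disjoint balls $B_{r_i}(x_i)$, with $x_i\in S$, such that the balls $B_{5r_i}(x_i)$ cover almost all of $S\cap\{|\phi|>\lambda\}$ and
\begin{equation}\label{radii}
r_i\le c\ell,\qquad \sum_ir_i^{n-\theta}\le c\ell^{N-\theta},\qquad \sum_ir_i^n\le c\ell^N,
\end{equation}
where $c=c(n,p,\theta,R)$.
\end{lemma}

\begin{proof}
Let $E=\|\phi\|^p_{W^{1,p}(B_t)}$, and extend $\phi$ to $\mathbb R^n$ so that $\|\phi\|^p_{W^{1,p}(\mathbb R^n)}\le cE$. The function $f(\rho)=\int_{\partial B_\rho}|D\phi|^p\,d\mathcal H^{n-1}$, extended by zero to $\rho\le0$, satisfies $\|f\|_{L^1(\mathbb R)}\le cE$. By the weak $(1,1)$ inequality, the set
\[
I:=\{\rho\in(s,t):\mathcal Mf(\rho)\le c_1E/(t-s)\}
\]
has measure at least $(t-s)/2$ if $c_1=c_1(n,p,R)$ is large. The ball $B_r(x)$ lies in the shell with radii $|x-x_0|\pm r$. Therefore
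\begin{equation}\label{shell}
\int_{B_r(x)}|D\phi|^p\,dy\le\frac{2c_1rE}{t-s}=2c_1r\lambda^p\ell^{N-p}\qquad\text{for }x\in S,\ r>0.
\end{equation}

Let $x\in S$ be a Lebesgue point of $\phi$ with $|\phi(x)|>\lambda$. The mean of $\phi$ over $B_{2^j\ell}(x)$ tends to $\phi(x)$ as $j\to-\infty$ and to $0$ as $j\to+\infty$. Poincar\'e's inequality, applied to the differences of consecutive means, gives
\[
\lambda<c_2\sum_{j\in\mathbb Z}d_j,\qquad
d_j:=\Big((2^j\ell)^{p-n}\int_{B_{2^j\ell}(x)}|D\phi|^p\,dy\Big)^{1/p}.
\]
By \eqref{shell}, $d_j\le c\lambda2^{-j(N-p)/p}$. Hence $c_2\sum_{j>j_0}d_j\le\lambda/2$ for some $j_0=j_0(n,p,R)$. Define $\varepsilon>0$ by $c_2\varepsilon\sum_{j\le j_0}2^{j(p-\theta)/p}=1/2$. Then $d_j\ge\varepsilon\lambda2^{j(p-\theta)/p}$ for at least one $j\le j_0$. For $r=2^j\ell$ this means
\[
r\le2^{j_0}\ell,\qquad r^{n-\theta}\le(\varepsilon\lambda)^{-p}\ell^{p-\theta}\int_{B_r(x)}|D\phi|^p\,dy.
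\]
The $5r$-covering lemma selects a disjoint subfamily of these balls with the required covering property. By disjointness,
\[
\sum_ir_i^{n-\theta}\le c\lambda^{-p}\ell^{p-\theta}E=c(t-s)\ell^{N-\theta}\le cR\ell^{N-\theta}.
\]
The last inequality in \eqref{radii} follows from the first two.
\end{proof}

Let $0<\beta<N$. We say that \emph{property $(P_\beta)$ holds} if for every $B_R\Subset\Omega$ there is a constant $c$ such that
\begin{equation}\label{P}
\int_{S\cap\{|\phi|>\lambda\}}g\,dx\le c\,\ell^{N-\beta}
\end{equation}
for all $s,t,\phi,\lambda$ as in Lemma \ref{l:cover}. Here $S$ and $\ell$ are given by \eqref{ell}, with the set $I$ constructed above.

Since $g\in L^1(B_R)$, it suffices to check \eqref{P} for $\ell$ below a fixed positive number. In particular, $(P_\beta)$ implies $(P_{\tilde\beta})$ for $\beta<\tilde\beta<N$. By \eqref{radii} we have $|S\cap\{|\phi|>\lambda\}|\le c\ell^N$, so H\"older's inequality shows that
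\begin{equation}\label{start}
(P_{N/q'})\ \text{ holds.}
\end{equation}

\subsection*{STEP 3. Decay of the excess}

\begin{proposition}\label{p:decay}
Assume that $(P_\beta)$ holds and that $\xi:=\frac{N-\beta}{N-p}>\frac1p$.
\begin{itemize}
\item[(a)] If $\beta<p$, then $u$ is locally bounded.
\item[(b)] If $\beta>p$ and $\mu:=\frac{p\xi-1}{1-\xi}$, then for every $\Omega'\Subset\Omega$
\begin{equation}\label{decay}
\sup_{k>0}\ k^\mu\int_{\Omega'}|Dv_k|^p\,dx<\infty.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Fix $B_R\Subset\Omega$ and define
\[
E(k,\rho):=\sum_\alpha\int_{B_\rho}\big(|v_k^\alpha|^p+|Dv_k^\alpha|^p\big)dx,\qquad
\kappa:=\frac{p^*}p\Big(\frac pn-\frac1{\tau_1}\Big)>0.
\]
The excess $E(k,\rho)$ is non-decreasing in $\rho$ and decreases to $0$ as $k\to\infty$. Moreover $\|\phi_k\|^p_{W^{1,p}(B_\rho)}\le E(k,\rho)$. We claim that, for $k,d>0$ and $R/2\le s<t\le R$,
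\begin{equation}\label{rec}
E(k+d,s)\le\frac{c\,d^{1-p\xi}}{(t-s)^{1+\xi}}E(k,t)^\xi+c(1+d^{-p})d^{-p\kappa}E(k,t)^{1+\kappa}.
\end{equation}

We may assume $\phi_k\not\equiv0$ in $B_t$. Write $E=E(k,t)$, and let $I$ and $S$ correspond to $\phi=\phi_k$. The Lipschitz function
\[\eta(x):=\frac{|I\cap(|x-x_0|,\infty)|}{|I|}\]
equals $1$ in $B_s$, vanishes outside $B_t$, and satisfies $|D\eta|\le\frac2{t-s}\chi_S$ a.e. By \eqref{P}, and because $p\xi>1$,
\begin{align*}
\int\phi_{k+d}\,g\,|D\eta|\,dx
&\le\frac2{t-s}\int_d^\infty\int_{S\cap\{\phi_k>\lambda\}}g\,dx\,d\lambda\\
&\le\frac c{t-s}\int_d^\infty\Big(\frac E{(t-s)\lambda^p}\Big)^\xi d\lambda
\le\frac{c\,d^{1-p\xi}E^\xi}{(t-s)^{1+\xi}}.
\end{align*}
By Sobolev's inequality, the set $\Sigma=B_t\cap\{\phi_k>d\}$ has measure at most $c(E/d^p)^{p^*/p}$. Since $\frac{p^*}p(1-\frac1{\tau_1})=1+\kappa$ and $|\Sigma|\le|B_R|$, we obtain
\begin{gather*}
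\int_\Sigma a\,dx\le c|\Sigma|^{1-\frac1{\tau_1}}\le c(E/d^p)^{1+\kappa},\\
\int_{B_t}\phi_{k+d}^p\,dx\le\|\phi_k\|_{L^{p^*}(B_t)}^p|\Sigma|^{\frac pn}\le cE|\Sigma|^{\frac pn-\frac1{\tau_1}}\le cE(E/d^p)^\kappa.
\end{gather*}
These three estimates, together with \eqref{cacc1} at level $k+d$, prove \eqref{rec}.

(a) Here $\xi>1$. Let $K$ be so large that $E(K,R)\le1$, and put
\[J_h:=E\big(K+1-2^{-h},\tfrac R2(1+2^{-h})\big)\le1,\qquad h=0,1,\dots\]
By \eqref{rec}, with $\kappa_0=\min\{\xi-1,\kappa\}$,
\begin{equation}\label{fast}
J_{h+1}\le c\Lambda^hJ_h^{1+\kappa_0},
\end{equation}
where $c$ and $\Lambda>1$ do not depend on $K$ or $h$. For large $K$ we have $J_0\le c^{-1/\kappa_0}\Lambda^{-1/\kappa_0^2}$, and induction gives $J_h\le\Lambda^{-h/\kappa_0}J_0\to0$. Thus $E(K+1,R/2)=0$, that is, $|u^\alpha|\le K+1$ a.e. in $B_{R/2}$ for every $\alpha$.

(b) Here $\xi<1$, $\mu>0$ and $\mu+1-p\xi=\mu\xi$. For $K>0$ consider the bounded function
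\[\Psi(\rho):=\sup_{0<k\le K}k^\mu E(k,\rho),\qquad R/2\le\rho\le R.\]
If $1\le k_0\le k\le K/2$, then \eqref{rec} with $d=k$ yields
\[
(2k)^\mu E(2k,s)\le\frac{c\,\Psi(t)^\xi}{(t-s)^{1+\xi}}+ck_0^{-p\kappa}E(0,R)^\kappa\,\Psi(t).
\]
Fix $k_0$, independently of $K$, so that the last term is at most $\Psi(t)/4$. The levels not exceeding $2k_0$ contribute at most $(2k_0)^\mu E(0,R)$ to $\Psi(s)$. By Young's inequality, and since $t-s\le R$,
\[
\Psi(s)\le\tfrac12\Psi(t)+C(t-s)^{-\omega}\qquad\text{for }R/2\le s<t\le R,
\]
with $\omega=\frac{1+\xi}{1-\xi}$ and $C$ independent of $K$. Every bounded non-negative function with this property satisfies $\Psi(R/2)\le c(\omega)CR^{-\omega}$, see \cite[Lemma 6.1]{Giusti}. Letting $K\to\infty$ we get \eqref{decay} on $B_{R/2}$. Finitely many such balls cover $\overline{\Omega'}$.
\end{proof}

\subsection*{STEP 4. Improvement of the exponent}

Whenever $q<p+1$ we set
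\begin{equation}\label{theta}
\theta:=\frac{q-1}{p+1-q},\qquad\text{so that}\qquad\theta\ge p-1,\qquad\frac{q-1}p=\frac\theta{\theta+1}.
\end{equation}
The inequality $\theta<p$ is equivalent to $q<p+\frac1{p+1}$.

\begin{proposition}\label{p:improve}
Let $q<p+\frac1{p+1}$, and let $\tau$ be finite with $1<\tau\le\min\{\tau_1,\tau_2\}$. Assume that, for some $\mu>0$, \eqref{decay} holds for every $\Omega'\Subset\Omega$. Then $(P_{\tilde\beta})$ holds with
\[
\tilde\beta:=\max\Big\{\frac{\theta(N+\mu)}{\theta+1+\mu},\ \frac N\tau\Big\}<N.
\]
\end{proposition}

\begin{proof}
Given $B_R\Subset\Omega$, choose $r_0>0$ with $\Omega':=B_{R+2r_0}\Subset\Omega$. For a level $k>0$, to be chosen later, let
\[f:=(1+a+b+|Dv_k|^{q-1})\chi_{\Omega'}.\]
Fix $x\in B_R$, and denote by $(\,\cdot\,)_r$ the mean over $B_r(x)$. For $r\le r_0$, inequality \eqref{cacc2} with a standard cut-off function gives
\[(|Dw_k|^p)_r\le c\frac kr(g)_{2r}+c(a)_{2r}.\]
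In $\Omega'$ we have $g\le c(|Dw_k|^{q-1}+f)$ and $f\ge1+a$. By \eqref{theta} and the inequalities of H\"older and Young,
\[
(g)_r\le c\Big(\frac kr(g)_{2r}\Big)^{\frac\theta{\theta+1}}+c(f)_{2r}
\le\frac12(g)_{2r}+c\Big(\frac kr\Big)^\theta+c(f)_{2r}.
\]
We iterate this inequality until the radius belongs to $(r_0,2r_0]$, where the mean of $g$ is bounded by a constant. All the balls involved contain $B_r(x)$, and $\mathcal Mf\ge1$ in $\Omega'$. Therefore
\begin{equation}\label{morrey}
(g)_r\le c(k/r)^\theta+c\,\mathcal Mf(y)\qquad\text{for all }y\in B_r(x),\ r\le r_0.
\end{equation}

Now take $s,t,\phi,\lambda$ and the balls of Lemma \ref{l:cover}, with $\theta$ as in \eqref{theta}. We may assume $\ell$ so small that $5r_i\le r_0$ for all $i$. The disjoint union $V=\bigcup_iB_{r_i}(x_i)$ has measure at most $c\ell^N$. Applying \eqref{morrey} to each $B_{5r_i}(x_i)$, and averaging over $y\in B_{r_i}(x_i)$, we get
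\[
\int_{S\cap\{|\phi|>\lambda\}}g\,dx\le ck^\theta\sum_ir_i^{n-\theta}+c\int_V\mathcal Mf\,dx.
\]
The operator $\mathcal M$ is sublinear, and bounded on $L^\tau$ and on $L^{p/(q-1)}$. Hence
\[
\int_V\mathcal Mf\,dx\le c|V|^{1-\frac1\tau}+c\Big(\int_{\Omega'}|Dv_k|^p\,dx\Big)^{\frac\theta{\theta+1}}|V|^{\frac1{\theta+1}}.
\]
By \eqref{radii} and \eqref{decay} it follows that
\[
\int_{S\cap\{|\phi|>\lambda\}}g\,dx\le c\ell^N\Big[(k/\ell)^\theta+\ell^{-N/\tau}+(k^{-\mu}\ell^{-N})^{\frac\theta{\theta+1}}\Big],
\]
with $c$ independent of $k$. Choose $k$ so that $(k/\ell)^{\theta+1+\mu}=\ell^{-N-\mu}$. Then the first and third terms in brackets both equal $\ell^{-\theta(N+\mu)/(\theta+1+\mu)}$, and $(P_{\tilde\beta})$ follows.
\end{proof}

\subsection*{STEP 5. Iteration and conclusion}

The function $G$ enters through two algebraic facts, which we shall use again in Section \ref{s:examples}.

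\begin{lemma}\label{l:alg}
Let $\max\{q,pq'\}\le N$ and $p\le\beta\le N/q'$, and put $\gamma=\gamma(\beta):=\frac{\beta-p}{p-1}$.
\begin{itemize}
\item[(a)] If $G(\beta)\le1$, then $\gamma+1<N/q\le N-\beta$.
\item[(b)] If $q<p+1$, then
\begin{equation}\label{H}
H(\beta):=\frac\beta\theta-1-\gamma\,\frac{N-1-\beta}{N-\beta}=\frac{(N-p)(1-G(\beta))}{(p-1)(N-\beta)}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $B=\frac\beta{q-1}$ and $y=(q-p)B$, so that $\beta=(p-1)B+y$. The assumptions give $N-\beta\ge N/q\ge\max\{B,1\}$. The inequality $G(\beta)\le1$ reads $py(N-\beta)\le N-p$, and
\[
N-p=(N-\beta)+(p-1)B+y-p\le p(N-\beta)+y-p.
\]
Thus $p(N-\beta)(y-1)\le y-p<y-1$. Since $p(N-\beta)>1$, this forces $y<1$. Hence $\gamma+1=B+\frac{y-1}{p-1}<B\le N/q$.

(b) It suffices to observe that
\[
\frac{p-1}\theta=1-\frac{p(q-p)}{q-1},\qquad
(p-1)\Big(1+\gamma\,\frac{N-1-\beta}{N-\beta}\Big)=\beta-\frac{N-p}{N-\beta}.\qedhere
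\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Case (i) with $q>N$.} Fix $B_R\Subset\Omega$. For a.e. $\rho\in(R/2,R)$ the trace of $u$ on $\partial B_\rho$ belongs to $W^{1,q}(\partial B_\rho;\mathbb R^m)$, and so it is bounded. Fix such a $\rho$. For all large $k$ we have $v_k^\alpha\in W_0^{1,q}(B_\rho)$. Using these functions in \eqref{weak}, we get
\[
\int_{B_\rho}|Dv_k|^p\,dx\le c\int_{\Sigma_k}a\,dx\le c|\Sigma_k|^{1-\frac1{\tau_1}},\qquad\Sigma_k:=B_\rho\cap\{\phi_k>0\}.
\]
Sobolev's inequality gives $|\Sigma_{k+d}|\le cd^{-p^*}|\Sigma_k|^{1+\kappa}$, with $\kappa$ as in Step 3. Thus $J_h=|\Sigma_{K+1-2^{-h}}|$ satisfies \eqref{fast} with $\kappa_0=\kappa$. As before, $|\Sigma_{K+1}|=0$ for large $K$.

\emph{Case (i) with $q\le N<pq'$.} We may assume $p<N$. Indeed, \eqref{H1} remains true if we decrease $p$ and replace $a$ by $a+\nu$, and a small decrease preserves $pq'>N$ and $\tau_1>n/p$. Since $N/q'<p$, the conclusion follows from \eqref{start} and Proposition \ref{p:decay}(a).

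\emph{Case (ii).} Here $p<N$, and $q<p+\frac1{p+1}$ by \eqref{Gp}. Fix a finite $\tau$ with $N/p<\tau\le\min\{\tau_1,\tau_2\}$, and let
\[\beta_*:=\inf\{\beta\in(0,N):(P_\beta)\text{ holds}\}.\]
By Proposition \ref{p:decay}(a) it is enough to prove that $\beta_*<p$. Suppose not. Then $p\le\beta_*\le N/q'$ by \eqref{start}, so $G(\beta_*)<1$.

Let $\beta>\beta_*$ be close to $\beta_*$. Then $(P_\beta)$ holds. By Lemma \ref{l:alg}(a) and continuity, $\gamma(\beta)<N-\beta$, which is equivalent to $\xi>1/p$. Proposition \ref{p:decay}(b) therefore gives \eqref{decay}, with $1+\mu=(N-\beta)/\gamma(\beta)$. Proposition \ref{p:improve} then gives
\[
\beta_*\le\max\Big\{\Gamma(\beta),\frac N\tau\Big\},\qquad
\Gamma(\beta):=\theta\,\frac{(N-1)\gamma(\beta)+N-\beta}{\theta\gamma(\beta)+N-\beta}.
\]
The function $\Gamma$ is continuous on $[p,N)$, and $N/\tau<p\le\beta_*$. Letting $\beta\downarrow\beta_*$ we obtain $\beta_*\le\Gamma(\beta_*)$. On the other hand, by \eqref{H},
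\[
\beta_*-\Gamma(\beta_*)=\frac{\theta(N-\beta_*)}{\theta\gamma(\beta_*)+N-\beta_*}\,H(\beta_*)>0.
\]
This contradiction ends the proof.
\end{proof}

\section{Examples}\label{s:examples}

In this section $\max\{q,pq'\}\le N$. Thus $1<p\le N-1$, and $N\ge3$. We write $x=(x',x_n)$ with $x'\in\mathbb R^N$, and
\begin{gather*}
\rho:=|x'|,\qquad t:=\log\frac1\rho,\qquad\mathbf r:=\frac{(x',0)}\rho,\\
\Omega:=\{\rho<e^{-e},\ |x_n|<1\},\qquad\Omega_0:=\Omega\cap\{\rho>0\}.
\end{gather*}
The standard basis of $\mathbb R^n$ is $\mathbf e_1,\dots,\mathbf e_n$. The first lemma reduces our task to constructing $u$ and its fluxes.

\begin{lemma}\label{l:system}
Let $u:\Omega_0\to\mathbb R^m$ be locally Lipschitz with $u,Du\in L^q(\Omega_0)$, and let $1\le b\in L^{q'}(\Omega)$. Let $F^1,\dots,F^m$ be vector fields, divergence-free in $\mathcal D'(\Omega_0)$, such that a.e.
\begin{equation}\label{flux}
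F^\alpha\cdot Du^\alpha\ge c^{-1}|Du^\alpha|^p-c,\qquad|F^\alpha|\le c(|Du|^{q-1}+b).
\end{equation}
Then $u$ is a weak solution in $\Omega$ of a system satisfying \eqref{H1} and \eqref{H2}, with this $b$ and a constant $a$.
\end{lemma}

\begin{proof}
The axis $\{\rho=0\}$ is $\mathcal H^{n-1}$-null, so $u\in W^{1,q}(\Omega;\mathbb R^m)$. Let $\eta_\varepsilon=\min\{1,(\rho/\varepsilon-1)_+\}$. Since $q\le N$, the norms $\|D\eta_\varepsilon\|_{L^q(\Omega)}$ stay bounded as $\varepsilon\to0$. As $F^\alpha\in L^{q'}(\Omega)$,
\[\int_\Omega|F^\alpha||D\eta_\varepsilon|\,dx\le c\|F^\alpha\|_{L^{q'}(\Omega\cap\{\rho<2\varepsilon\})}\to0.\]
Multiplying test functions by $\eta_\varepsilon$, we conclude that $\operatorname{div}F^\alpha=0$ in $\mathcal D'(\Omega)$. By density, test functions in $W_0^{1,q}$ are allowed.

Set $F=(F^\alpha)_\alpha$ and $Du$ equal to zero on the null set where they are undefined or \eqref{flux} fails. Define the Carath\'eodory maps
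\begin{gather*}
A^\alpha(x,z):=\chi(x,z)F^\alpha(x)+(1-\chi(x,z))|z^\alpha|^{p-2}z^\alpha,\\
\chi(x,z):=\big(1-(1+|F(x)|)\,|z-Du(x)|\big)_+.
\end{gather*}
Then $A^\alpha(x,Du(x))=F^\alpha(x)$. Where $\chi>0$ we have $|z-Du|\le1$ and $|F||z-Du|\le1$. There \eqref{flux} holds with $z$ in place of $Du$ and a larger constant. The field $|z^\alpha|^{p-2}z^\alpha$ satisfies the same inequalities, and hence so does the convex combination $A^\alpha$.
\end{proof}

We can always add components with $u^\alpha=0$ and $F^\alpha=0$. So it suffices to prove Theorem \ref{t:sharp}(a) for $m=1$ and Theorem \ref{t:sharp}(b) for $m=2$.

The second lemma provides components whose gradient is made large by oscillations orthogonal to their flux.

\begin{lemma}\label{l:block}
Let $X(t)$ and $Y(t)$ be continuous on $(0,\infty)$ and piecewise affine on compact subintervals, with finitely many slopes in all. Let
\[T:=\{t:X'(t)\ge1\ \text{ or }\ Y'(t)\ge N-1\},\]
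and let $L=L(\rho)>0$ be locally Lipschitz on $(0,1)$. Then there are a locally Lipschitz function $w$ and a divergence-free field $F$ on $\Omega_0$ such that, a.e.,
\begin{gather}
|w-x_1e^{x_n+X}|\le1,\qquad L\le|Dw|\le c(e^X+L+1),\label{b1}\\
F\cdot Dw\ge c^{-1}e^{X+Y}-1,\qquad|F|\le c\,e^Y\big(1+e^t\chi_T(t)\big).\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
Put $\omega=x_1/\rho$ and $\mathbf s=\mathbf e_1-\omega\mathbf r$. The vectors $\mathbf r,\mathbf s,\mathbf e_n$ are orthogonal, $|\mathbf s|^2=1-\omega^2$, and
\[\operatorname{div}(\omega\mathbf r)=-\operatorname{div}\mathbf s=(N-1)\omega/\rho.\]
Let $K=K_0\chi_T(t)$, with the constant $K_0$ so large that
\[1-X'+K\qquad\text{and}\qquad W:=\frac{N-1-Y'+K}{N-1}\]
are positive. They take finitely many values, so they are bounded away from zero. Define
\[
v:=x_1e^{x_n+X},\qquad F:=e^{x_n+Y}\Big(\omega\mathbf r+W\mathbf s+\frac K\rho\,\omega\,\mathbf e_n\Big).
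\]
The bound on $|F|$ in \eqref{b2} is clear. Away from the cylinders where a slope changes,
\[
\operatorname{div}F=e^{x_n+Y}\frac\omega\rho\big(N-1-Y'-(N-1)W+K\big)=0.
\]
Across these cylinders the normal component $F\cdot\mathbf r$ is continuous. So $F$ is divergence-free in $\Omega_0$. Moreover
\[Dv=e^{x_n+X}\big((1-X')\omega\mathbf r+\mathbf s+\rho\omega\mathbf e_n\big).\]
Hence $|Dv|\le ce^X$ and
\[
F\cdot Dv=e^{2x_n+X+Y}\big((1-X'+K)\omega^2+W(1-\omega^2)\big)\ge c^{-1}e^{X+Y}.
\]

We now add the oscillations. Let $(\varrho,\psi)$ be polar coordinates in the $(x_2,x_3)$-plane, and let $\mathbf n=(x_2\mathbf e_3-x_3\mathbf e_2)/\varrho$. Since $N\ge3$, this unit vector is orthogonal to $\mathbf e_1$, $\mathbf r$ and $\mathbf e_n$, and therefore to $F$ and $Dv$.

For $j\ge1$ let $\varepsilon_j\in(0,1)$. By Vitali's theorem, almost all of the rectangle $Q_j=(2^{-j-1},2^{-j})\times(0,2\pi)$ is covered by countably many disjoint rhombi
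\[\{(\rho,\psi):\varepsilon_j|\rho-\bar\rho|+|\psi-\bar\psi|\le r\}\subset Q_j,\qquad r\le\varepsilon_j.\]
Put $y=r-\varepsilon_j|\rho-\bar\rho|-|\psi-\bar\psi|$ on each rhombus and $y=0$ elsewhere. As a supremum of uniformly Lipschitz functions, $y$ is Lipschitz. It vanishes on every $\partial Q_j$, and a.e. in $Q_j$ it satisfies $|\partial_\psi y|=1$ and $|y|,|\partial_\rho y|\le\varepsilon_j$.

The function $\zeta:=L(\rho)\,\varrho\,y(\rho,\psi)$ is locally Lipschitz in $\Omega_0$, and a.e.
\[
D\zeta=L\,\partial_\psi y\,\mathbf n+\mathcal R,\qquad\mathcal R:=\varrho\,(L'y+L\,\partial_\rho y)\,\mathbf r+Ly\,D\varrho.
\]
Here $\mathcal R\cdot\mathbf n=0$, and $|\mathcal R|\le\varepsilon_j(|L'|+2L)$ for $2^{-j-1}<\rho<2^{-j}$. In that region $L$, $L'$ and $F$ are bounded. So we can choose the $\varepsilon_j$ such that $|\zeta|\le1$ and $(1+|F|)|\mathcal R|\le1$ a.e. in $\Omega_0$. Then $w:=v+\zeta$ satisfies $|Dw\cdot\mathbf n|=L$ and $F\cdot Dw\ge F\cdot Dv-1$. This gives \eqref{b1} and \eqref{b2}.
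\end{proof}

\subsection*{Example 1}

We prove Theorem \ref{t:sharp}(a). Let
\[
Z(\rho):=(\rho t)^{-p},\qquad U(\rho):=\rho^{1-N}\int_0^\rho Z(r)r^{N-1}\,dr,
\]
and define
\begin{equation}\label{ex1}
u^1:=e^{x_n}\log t,\qquad F^1:=e^{x_n}(Z\mathbf e_n-U\mathbf r).
\end{equation}
Since $\operatorname{div}(U\mathbf r)=Z$, the field $F^1$ is divergence-free in $\Omega_0$. As $\log(1/r)\ge t$ for $r\le\rho$, we have $0\le U\le\rho Z/(N-p)$. In $\Omega_0$ we also have $1\le\log t\le(\rho t)^{-1}=Z^{1/p}$. Consequently
\[
|F^1|\le cZ,\qquad|Du^1|^p\le cZ,\qquad F^1\cdot Du^1=e^{2x_n}\Big(Z\log t+\frac U{\rho t}\Big)\ge e^{-2}Z.
\]
Finally $Z\in L^{N/p}(\Omega)$, because $\int_e^\infty t^{-N}dt<\infty$. Since $q\le N$ and $q'\le N/p$, it follows that $u^1,Du^1\in L^q(\Omega)$ and $Z\in L^{q'}(\Omega)$. Lemma \ref{l:system} applies with $b=Z$, and $u^1$ is unbounded near every point of the axis.

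\subsection*{Example 2}

We prove Theorem \ref{t:sharp}(b) when $G(p)>1$. By \eqref{Gp} this means $p^2<(p+1)(q-1)$. We keep $u^1$ and $F^1$ from \eqref{ex1}, and we let the gradient of a second component play the role of $b$.

Choose $\delta\in(0,\frac12)$ with $\frac{p^2}{q-1}\le p+1-2\delta$. Let $u^2$ and $F^2$ be given by Lemma \ref{l:block} with
\[X=(1-\delta)t,\qquad Y=(p-\delta)t,\qquad L=Z^{\frac1{q-1}}.\]
The set $T$ is empty because $p\le N-1$. Both $e^X=\rho^{\delta-1}$ and $L$ belong to $L^q(\Omega)$, hence so do $u^2$ and $Du^2$. Each of $1$, $e^{pX}$ and $L^p$ is at most $e^{(p+1-2\delta)t}=e^{X+Y}$. Therefore
\[F^2\cdot Du^2\ge c^{-1}|Du^2|^p-1.\]
Moreover $e^Y\le ce^{pt}t^{-p}=cZ$, so that
\[|F^1|+|F^2|\le cZ=cL^{q-1}\le c|Du^2|^{q-1}.\]
Lemma \ref{l:system} applies to the unbounded map $(u^1,u^2)$ with $b=1$.

\subsection*{Example 3}

It remains to prove Theorem \ref{t:sharp}(b) when $G(p)\le1<G_*$. Now the two components exchange their roles infinitely many times as $\rho\to0$. By \eqref{Gp} we have $q<p+1$, so \eqref{theta} and \eqref{H} are available.

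We first choose the parameters. Let
\[\beta_1:=\inf\{\beta\in[p,N/q']:G(\beta)>1\}.\]
Then $G(\beta_1)=1$, so $\gamma(\beta_1)+1<N/q$ by Lemma \ref{l:alg}(a). By continuity we can fix $\beta$ slightly larger than $\beta_1$ such that, with $\gamma=\gamma(\beta)>0$,
\begin{equation}\label{par1}
p<\beta<N/q',\qquad(\gamma+1)q<N,\qquad G(\beta)>1.
\end{equation}
In particular $\beta<N-1$, and $H(\beta)<0$ by \eqref{H}. Choose $\sigma>1$ with $1/\sigma$ smaller than $\frac{N-1-\beta}{N-\beta}$, but so close to it that $\beta/\theta<1+\gamma/\sigma$. These two conditions can be rewritten as
\begin{equation}\label{par2}
\frac{\sigma\beta-(\beta-1)}{\sigma-1}<N-1,\qquad\frac{\sigma\beta/\theta-(\gamma+1)}{\sigma-1}<1.
\end{equation}

For small $\delta\in(0,\sigma-1)$, define $X_1$ and $Y_1$ on $[1,\sigma^2]$ by affine interpolation of the following values:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
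t&1&1+\delta&\sigma&\sigma(1+\delta)&\sigma^2\\ \hline
X_1&0&\frac{\beta-1-\delta}{p-1}&\sigma\beta/\theta&\sigma\beta/\theta&0\\
Y_1&0&\beta-1-\delta&\sigma\beta&\sigma\beta&0
\end{array}
\]
As $\delta\to0$, the slopes of $Y_1$ and $X_1$ on $(1+\delta,\sigma)$ tend to the two quotients in \eqref{par2}. We fix $\delta$ so small that $Y_1'<N-1$ and $X_1'<1$ on that interval, and that
\begin{equation}\label{peak}
X_1(1+\delta)>1+\delta.
\end{equation}
The last requirement can be met because $\beta>p$. We extend the two functions to $(0,\infty)$ by
\[X_1(\sigma^2t)=\sigma^2X_1(t),\qquad Y_1(\sigma^2t)=\sigma^2Y_1(t),\]
and we put $X_2(t):=X_1(\sigma t)/\sigma$ and $Y_2(t):=Y_1(\sigma t)/\sigma$.

For $\alpha=1,2$ and all $t>0$ we have
\begin{equation}\label{cone}
0\le(p-1)X_\alpha\le Y_\alpha\le\theta X_\alpha,\qquad X_\alpha\le(\gamma+1)t,\qquad Y_\alpha\le\beta t.
\end{equation}
Indeed, it suffices to check these inequalities at the five nodes. There they follow from $\theta\ge p-1$ and $\beta/\theta<\gamma+1=\frac{\beta-1}{p-1}$.

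Let $T_\alpha$ be the set $T$ of Lemma \ref{l:block} for the pair $X_\alpha,Y_\alpha$. The slopes of $X_1$ and $Y_1$ on $(\sigma,\sigma^2)$ are non-positive, so
\[T_1\subset\bigcup_{j\in\mathbb Z}\sigma^{2j}[1,1+\delta],\qquad T_2=\sigma^{-1}T_1.\]
On $[1,1+\delta]$ we have $Y_2=\beta$, while $Y_1(t)+t$ increases from $1$ to $\beta$. By scaling,
\begin{equation}\label{swap}
Y_1+t\le Y_2\ \text{ on }T_1,\qquad Y_2+t\le Y_1\ \text{ on }T_2.
\end{equation}

Let $u^\alpha$ and $F^\alpha$ be given by Lemma \ref{l:block} with $X_\alpha$, $Y_\alpha$ and $L_\alpha:=e^{Y_\alpha/(q-1)}$. By \eqref{cone},
\[e^{X_\alpha}\le\rho^{-\gamma-1},\qquad L_\alpha\le\rho^{-\beta/(q-1)}.\]
Hence $u^\alpha,Du^\alpha\in L^q(\Omega)$, by \eqref{b1} and \eqref{par1}. From \eqref{cone} and \eqref{theta} we also get
\[
1\le e^{pX_\alpha}\le e^{X_\alpha+Y_\alpha},\qquad L_\alpha^p=e^{Y_\alpha+Y_\alpha/\theta}\le e^{X_\alpha+Y_\alpha}.
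\]
Thus \eqref{b1} and \eqref{b2} give $F^\alpha\cdot Du^\alpha\ge c^{-1}|Du^\alpha|^p-1$. Together with \eqref{swap}, they also give
\[
|F^\alpha|\le c(e^{Y_1}+e^{Y_2})=c(L_1^{q-1}+L_2^{q-1})\le c|Du|^{q-1}.
\]
So Lemma \ref{l:system} applies with $b=1$.

Finally, let $t_j=\sigma^{2j}(1+\delta)$. By \eqref{b1} and \eqref{peak},
\[u^1(e^{-t_j}\mathbf e_1)\ge e^{X_1(t_j)-t_j}-1\to\infty\qquad\text{as }j\to\infty.\]
Since $u^1$ is continuous in $\Omega_0$, it is not essentially bounded near the origin. The proof of Theorem \ref{t:sharp} is complete.

\end{document}
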